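\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}

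\begin{document}

\title{Intersection cohomology of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the local intersection cohomology
of any complex spherical variety, with its monodromy, from the colored
fan and the Luna datum. For complete varieties it also computes the
global Betti numbers. Coefficients in equivariant local systems are
allowed. This removes the connectedness and projectivity hypotheses
from a theorem of Brion and Joshua, and extends their algorithm from
reductive varieties to all spherical varieties.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the intersection cohomology of an
{\it arbitrary} spherical variety from the combinatorial invariants
that classify it.

\medskip

Let $G$ be a connected reductive group over $\bC$, with Borel subgroup
$B$. Recall that a spherical variety is a normal $G$-variety on which
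$B$ has an open orbit. Brion and Joshua \cite{BJ2} proved two
recursive relations for the intersection cohomology of those
projective spherical varieties whose generic $B$-isotropy group is
connected (they call them {\it scs}). They made these relations into
an algorithm for the subclass of reductive varieties. Two obstacles
arise in general:

\begin{itemize}
\item isotropy groups may be disconnected, so that the stalks have
monodromy, and the global relation of \cite{BJ2} then fails (see
\ref{cubic});
\item even for scs varieties, the relations involve the isotropy
groups of all points of all iterated links, and these cannot be read
directly from a colored fan.
\end{itemize}

\medskip

We deal with the first obstacle by working in a group ring. Let $X$ be
a spherical variety with open orbit $\cO$. Its weight lattice $M$ is a
subgroup of the character group $\Lambda$ of $B$. The irreducible
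equivariant local systems $\cL_\lambda$ on $\cO$ are indexed by an
explicit finite subgroup $\Omega(\cO)$ of $\Lambda/M$. Put $q=t^2$ and
$$
E_\cO=\sum_{\lambda\in\Omega(\cO)}P(\cO,\cL_\lambda)\,e^\lambda
\ \in\ \bZ[\Lambda/M][q],
$$
where $P$ denotes the virtual Poincar\'e polynomial. The groups
$\Omega$ of all the other homogeneous spaces below embed into
$\Lambda/M$, so their polynomials $E$ lie in the same ring. We write
$[f]_\mu$ for the coefficient of $e^\mu$ in $f$, and
$\pr_\cO f=\sum_{\mu\in\Omega(\cO)}[f]_\mu e^\mu$.

Each cone $\sigma$ of the colored fan of $X$ gives an orbit
$\cO_\sigma$, of rank $r_\sigma$ and codimension $d_\sigma$. It also
gives a Levi subgroup $L_J$ and an affine spherical $L_J$-variety
$Z_\sigma\subseteq X$. The $L_J$-orbits $\cO^J_\varphi$ in $Z_\sigma$
are indexed by certain faces $\varphi$ of $\sigma$, and their Luna
data are given by explicit rules (see \ref{orbits} and \ref{local}).
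Let $\bar\varphi$ be the largest face of $\varphi$ that belongs to the
fan. Finally, fix $\lambda\in\Omega(\cO)$, and let $IP_\sigma$ be the
polynomial in which the coefficient of $q^ne^\mu$ is the multiplicity
of $\cL_\mu$ in $\cH^{2n}(IC(X,\cL_\lambda))|_{\cO_\sigma}$. Our main
result reads as follows.

\begin{theorem}\label{main}
Let $X$ be any spherical $G$-variety. The cohomology sheaves of
$IC(X,\cL_\lambda)$ lie in even degrees. We have $IP_0=e^\lambda$ and,
for $\sigma\ne0$,
\begin{equation}\label{A.1}
IP_\sigma=-\tau_{<d_\sigma/2}\Big((q-1)^{-r_\sigma}
\sum_{\varphi\ne\sigma}
\pr_{\cO_\sigma}\big(E_{\cO^J_\varphi}\,IP_{\bar\varphi}\big)\Big).
\end{equation}
Here the sum runs over the non-closed $L_J$-orbits in $Z_\sigma$, and
$\tau_{<k}$ keeps the powers $q^n$ with $n<k$. If $X$ is complete,
then $IH^*(X,\cL_\lambda)$ lies in even degrees, and
\begin{equation}\label{A.2}
\sum_n\dim IH^{2n}(X,\cL_\lambda)\,q^n
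=\sum_\sigma\big[E_{\cO_\sigma}\,IP_\sigma\big]_0 .
\end{equation}
\end{theorem}

The second obstacle is now reduced to finding the polynomials $E_\cO$.
We do this without determining any isotropy group. Denote by $\Sigma$
the set of spherical roots of $\cO$, and by $\kappa$ the sum of the
roots in the unipotent radical of the stabilizer of the open
$B$-orbit.

\begin{theorem}\label{hom}
Let $\cO$ be a spherical homogeneous space of dimension $d$ and rank
$r$.

\smallskip\noindent
{\rm (i)} The Luna datum of $\cO$ yields, by the rules of \ref{parab}
and \ref{torus}, a parabolic subgroup $P_J$, integers $a,b\ge0$, and
the Luna datum of an affine spherical homogeneous $L_J$-space
$\cO^\flat$, such that $\rk\cO^\flat=|\Sigma(\cO^\flat)|\le r$ and
\begin{equation}\label{B.1}
E_\cO=q^a(q-1)^b\,P_{G/P_J}\,E_{\cO^\flat}.
\end{equation}

\smallskip\noindent
{\rm (ii)} Assume that $\cO$ is affine and $r=|\Sigma|$. If $r=0$, then
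$E_\cO=1$. If $r>0$, let $\cO_I$ $(I\subseteq\Sigma)$ be the orbits of
the simple complete toroidal embedding of $\cO$, and put
$$
F=\pr_\cO\sum_{I\subsetneq\Sigma}(1-q)^{r-|I|}E_{\cO_I}.
$$
Then $[F]_0\ne0$. Let $m$ be its order of vanishing at $q=1$, and let
$u=\lceil(d-m)/2\rceil$. Then $u>0$ and
\begin{equation}\label{B.2}
E_\cO=\frac{q^u\,\big(q^u+(-1)^de^\kappa\big)}{1-q^{2u}}\;F.
\end{equation}
\end{theorem}

Since $\cO_I$ has rank $|I|$, this computes $E_\cO$ by induction on
the rank. So the two theorems form an algorithm for all spherical
varieties. In particular, they give the Betti numbers of every
wonderful variety from its spherical system. They also give the
multiplicities in the decomposition theorem for proper equivariant
morphisms (Proposition \ref{dec}), and they bound the monodromy.

\begin{corollary}\label{mono}
Let $\Theta\subseteq\Lambda/M$ consist of the classes of those $\mu$ in
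the root lattice such that $2\mu\in M\cap\bQ\Sigma$. Then the
cohomology sheaves of $IC(X)$ along each orbit are sums of local
systems $\cL_\mu$ with $\mu\in\Theta$. In particular, their monodromy
groups are elementary abelian $2$-groups. If $\Theta=0$ and $X$ is
complete, then $IP_X=\sum_xP_{Gx}\,IP_{X,x}$, the sum running over one
point of each orbit.
\end{corollary}

Here $IP_X$ and $IP_{X,x}$ are the Poincar\'e polynomials of $IH^*(X)$
and of the stalk at $x$. The last formula is the global relation of
\cite{BJ2}, in the form given in Remark 4.4 there. The group $\Theta$
vanishes for scs varieties, since $\Lambda/M$ is then torsion-free.
When $X$ is not complete, we obtain its equivariant Betti numbers and
its virtual Poincar\'e polynomial (Remark \ref{equiv}), but not its
ordinary global Betti numbers.

\medskip

For toric varieties, (\ref{A.1}) and (\ref{A.2}) are the recursions of
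\cite{St}, \cite{DeLo} and \cite{Fi}. The vanishing in odd degrees and
the role of component groups go back to \cite{BJ1}. The method of
combining a contraction with duality and a degree bound is that of
Kazhdan and Lusztig \cite{KL}; local systems were brought into it by
Lusztig and Vogan \cite{LV}.

The main new ingredient is Theorem \ref{hom}. Brion and Peyre
\cite{BPe} expressed $P_{G/H}$ in terms of the group $H$, and we use
their factorization. De Concini and Springer \cite{DS} treated complete
symmetric varieties. Sakellaridis \cite{Sak} obtained product formulas
for certain affine spherical spaces, under combinatorial hypotheses
that exclude spherical roots of type $N$. Batyrev and Moreau \cite{BM}
studied the ratios of the polynomials of $G/H$ and of its satellites,
which are torus bundles over the spaces $\cO_I$. The classification of
spherical subgroups (\cite{Lu}, \cite{Lo}, \cite{BrP}) shows that the
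Luna datum determines $H$, but we do not need to reconstruct $H$.

\medskip

The paper is arranged as follows. Section 2 fixes the notation and
states the results on spherical varieties that we quote. Section 3
collects the tools concerning local systems, weights and contractions.
Theorem \ref{main} is proved in Section 4, and Theorem \ref{hom} and
Corollary \ref{mono} in Section 5. Section 6 contains examples.

\section{Notation and conventions}

\subsection{}\label{groups}

All varieties are defined over $\bC$. Fix a maximal torus
$T\subseteq B$, with character group $\Lambda$. Let
$\Phi\supset\Phi^+\supseteq\Pi$ be the sets of roots, positive roots
and simple roots. A subset $J\subseteq\Pi$ defines opposite parabolic
subgroups $P_J\supseteq B$ and $P_J^-$, with common Levi subgroup
$L_J\supseteq T$, positive roots $\Phi_J^+$ and Weyl group $W_J$. We
put $W_J(q)=\sum_{w\in W_J}q^{\ell(w)}$, so that $G/P_J$ has
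Poincar\'e polynomial $P_{G/P_J}=W_\Pi(q)/W_J(q)$. Everything stated
for $(G,B)$ will also be applied to $(L_J,B\cap L_J)$.

Suppose that $M'\subseteq M\subseteq\Lambda$ and that $M/M'$ is
torsion-free. Then the torsion subgroup of $\Lambda/M'$ injects into
$\Lambda/M$, and we identify it with its image.

\subsection{}\label{datum}

Let $\cO=G/H$ be spherical. Its {\it weight lattice} $M=M(\cO)$
consists of the weights of rational $B$-eigenfunctions, and
$\rk\cO$ is the rank of $M$. The invariant valuations form a cone
$$
\cV=\{v\in\Hom(M,\bQ)\mid\langle\gamma,v\rangle\le0
\text{ for all }\gamma\in\Sigma\},
$$
where the {\it spherical roots} $\gamma\in\Sigma=\Sigma(\cO)$ are
linearly independent and primitive in $M$. Let $\cD$ be the set of
{\it colors}, that is, of $B$-stable prime divisors in $\cO$. Each
color $D$ defines an element $\rho(D)\in\Hom(M,\bZ)$. For
$\alpha\in\Pi$, let $\cD(\alpha)$ be the set of colors that are not
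stable under $P_{\{\alpha\}}$. For $\cF\subseteq\cD$, put
$$
J(\cF)=\{\alpha\in\Pi\mid\cD(\alpha)\subseteq\cF\},
\qquad \Pi^p=J(\emptyset).
$$
The open $B$-orbit is the product of $R_u(P_{\Pi^p})$ and a torus with
character group $M$. Thus $\dim\cO=\rk\cO+|\Phi^+-\Phi^+_{\Pi^p}|$,
and $\kappa$ is the sum of the roots in $\Phi^+-\Phi^+_{\Pi^p}$.

By the {\it Luna datum} of $\cO$ we mean $(M,\Sigma,\cD)$, together
with $\rho$ and the subsets $\cD(\alpha)$. By \cite{Lu}, it is
determined by $M$, $\Sigma$, $\Pi^p$ and the colors in the sets
$\cD(\alpha)$ with $\alpha\in\Pi\cap\Sigma$. Namely, any other
$\alpha\in\Pi-\Pi^p$ moves a single color $D$. One has
$\rho(D)=\frac12\alpha^\vee|_M$ if $2\alpha\in\Sigma$, and
$\rho(D)=\alpha^\vee|_M$ otherwise. This color is moved by a second
simple root $\beta$ exactly when $\alpha\perp\beta$ and
$\alpha+\beta\in\Sigma\cup2\Sigma$.

\subsection{}\label{orbits}

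Let $X$ be a spherical variety with open orbit $\cO$. We use the
Luna--Vust theory as in \cite{K1}. The orbits $\cO_\sigma$ correspond
to the colored cones $(\sigma,\cF_\sigma)$ of a colored fan. Here
$\cF_\sigma$ is the set of colors whose closure contains $\cO_\sigma$,
and $\sigma$ is generated by the valuations of all $B$-stable prime
divisors containing $\cO_\sigma$. The orbits whose closure contains
$\cO_\sigma$ correspond to the faces of $\sigma$ whose relative
interior meets $\cV$.

The Luna datum of $\cO_\sigma$ is given by the main result of
Gagliardi and Hofscheier \cite{GH}:
\begin{itemize}
\item $M(\cO_\sigma)=M\cap\sigma^\perp$ and
$\Pi^p(\cO_\sigma)=J(\cF_\sigma)$;
\item $\Sigma(\cO_\sigma)$ consists of the primitive generators of the
extremal rays of the cone $\bQ_{\ge0}\Sigma\cap\sigma^\perp$;
\item the colors of $\cO_\sigma$ moved by the roots
$\alpha\in\Pi\cap\Sigma(\cO_\sigma)$ correspond bijectively to the
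colors of $\cO$ moved by these roots, and $\rho$ is obtained by
restriction.
\end{itemize}

\subsection{}\label{local}

Let $X_0\subseteq X$ be the complement of an effective $B$-stable
Cartier divisor, and let $P_J$ be the stabilizer of $X_0$. By the local
structure theorem (\cite{K2} Theorem 2.3), there is a closed
$L_J$-stable subvariety $Z\subseteq X_0$ such that the action gives an
isomorphism $R_u(P_J)\times Z\cong X_0$. By \cite{Lo} Lemma 3.5.5, $Z$
is a spherical $L_J$-variety, and its open orbit has the Luna datum
\begin{equation}\label{locdat}
\Big(M,\ \Sigma\cap\bQ J,\ \bigcup_{\alpha\in J}\cD(\alpha)\Big),
\end{equation}
with the same $\rho$. More precisely, intersection with $Z$ identifies
the $B$-stable prime divisors of $X_0$ with the $(B\cap L_J)$-stable
ones of $Z$. We denote by $\cV_J\supseteq\cV$ the valuation cone of
(\ref{locdat}).

Assume that $Z$ is affine, and let $C$ be the cone generated by the
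valuations of all these divisors. Then the $L_J$-orbits in $Z$
correspond to the faces $\varphi$ of $C$ whose relative interior meets
$\cV_J$; the colors of $\varphi$ are the colors $D$ of $Z$ with
$\rho(D)\in\varphi$ (see \cite{K1} \S\S3 and 6). The closed orbit
corresponds to the largest such face. We write $\cO^J_\varphi$ for the
orbit of $\varphi$. Its Luna datum is obtained by applying
\ref{orbits} to (\ref{locdat}).

For a cone $\sigma$ of the fan, we apply this to the union of the
orbits whose closure contains $\cO_\sigma$, and we remove the colors
outside $\cF_\sigma$. Then $X_0$ is affine, $J=J(\cF_\sigma)$ and
$C=\sigma$. The resulting variety $Z$ is the variety $Z_\sigma$ of the
Introduction.

\subsection{}\label{weights}

Sheaves have complex coefficients. The complex $IC(X,\cL)$ is
normalized to equal $\cL$, in degree $0$, on the open orbit. Hence its
cohomology sheaves along $\cO_\sigma$, $\sigma\ne0$, vanish in degrees
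$\ge d_\sigma$.

An irreducible equivariant local system on $G/H$ is a summand of the
direct image of the constant sheaf on $G/H^0$. So each complex that we
use is an isotypic summand, for a finite group of automorphisms, of the
complexification of a complex of mixed Hodge modules. Saito's formalism
of weights \cite{Sai} therefore applies to it. In particular,
$IC(X,\cL)$ is pure of weight $0$. For such a complex $\cK$ on a
variety $Y$, we put
$$
P(Y,\cK)=\sum_{n,k}(-1)^{n+k}\dim\gr^W_kH^n_c(Y,\cK)\;t^k,
\qquad P_Y=P(Y,\bC).
$$
This is additive in $Y$ and in $\cK$, and unchanged by direct images
with compact supports. It is the usual Poincar\'e polynomial of
$H^*_c(Y,\cK)$ when each $H^n_c$ is pure of weight $n$.

\section{The key methods}

\subsection{}

We first index the local systems. A $G$-linearized line bundle on
$\cO$ has nonzero $B$-eigensections over the open $B$-orbit, because
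characters of closed subgroups of $B$ extend to $B$. Their weights form
a coset of $M$. For an equivariant local system of rank one, we call
the coset defined by the associated line bundle its {\it label}. Put
$$
\Omega(\cO)=\{\lambda\in\Lambda\cap\bQ M\mid
\langle\lambda,\rho(D)\rangle\in\bZ\text{ for all }D\in\cD\}/M.
$$
The next lemma is known (see \cite{Ho}, \cite{K3}); we recall the
argument.

\begin{lemma}\label{systems}
The group $H/H^0$ is abelian, and labels identify its character group
with $\Omega(\cO)$. An equivariant local system on $\cO$ is determined
by its restriction to the open $B$-orbit.
\end{lemma}

\begin{proof}
Let $H=G_x$ with $Bx$ open. The preimage of $Bx$ in the irreducible
variety $G/H^0$ is a union of open $B$-orbits, hence a single orbit. So
$B_x$ maps onto $H/H^0$. The group $B_x/B_x^0$ is abelian, dual to the
torsion subgroup of $\Lambda/M$. Thus labels embed the character group
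of $H/H^0$ into that subgroup, and the last assertion holds.

Let $\lambda\in\Lambda$ with $n\lambda\in M$. The corresponding local
system on $Bx$ is spanned by the $n$-th roots of an eigenfunction of
weight $\pm n\lambda$. Its monodromy around $D$ is
$\exp(\pm2\pi i\langle\lambda,\rho(D)\rangle)$, so it extends to the
smooth variety $\cO$ if and only if $\lambda\in\Omega(\cO)$. In that
case its inverse image on $G$ is trivial on $B$. Since
$\pi_1(B)\to\pi_1(G)$ is surjective, this inverse image is trivial, and
the extension is $G$-equivariant.
\end{proof}

We denote by $\cL_\lambda$ the local system with label $\lambda$. Then
$\cL_\lambda\otimes\cL_\mu=\cL_{\lambda+\mu}$, and $\cL_{-\lambda}$ is
both the dual and the complex conjugate of $\cL_\lambda$. Since the
weight filtration on $H^*_c(G/H^0)$ is defined over $\bQ$, we have
\begin{equation}\label{conj}
P(\cO,\cL_\lambda)=P(\cO,\cL_{-\lambda}).
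\end{equation}

\begin{lemma}\label{labels}
Let $Y$ be an irreducible $G$-variety with a dense $B$-orbit. Let $\cL$
be an equivariant local system of rank one on $Y$, with label $\lambda$
on the open orbit. In each of the following cases, the inverse image of
$\cL$ on $Y'$ has a label represented by a weight in the coset
$\lambda$:

{\rm (i)} $Y'\to Y$ is a dominant equivariant morphism, and $Y'$ has a
dense $B$-orbit;

{\rm (ii)} $Y'$ is an $L_J$-stable subvariety such that
$R_u(P_J)\times Y'\to Y$ is an open immersion;

{\rm (iii)} $Y$ is quasi-affine and $Y'\subseteq Y$ is an orbit.
\end{lemma}

\begin{proof}
In cases (i) and (ii), a nonzero rational eigensection pulls back to a
nonzero rational eigensection of the same weight. In case (iii), the
line bundle associated with $\cL$ is generated by its global sections.
So restriction of sections from $Y$ to $Y'$ is a nonzero map of
rational $G$-modules. As these modules are semisimple, some
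$B$-eigenvector has a nonzero image.
\end{proof}

\subsection{}

Let $\cK$ be an equivariant complex on $\cO$ as in \ref{weights}, and
write $\cH^n(\cK)=\bigoplus_\mu\cL_\mu\otimes V_{n,\mu}$. On $G/H^0$,
these sheaves come from admissible variations of mixed Hodge structure
with trivial monodromy, and such variations are constant. So the spaces
$V_{n,\mu}$ carry weight filtrations, and we may define
$$
\cl(\cK)=\sum_{n,k,\mu}(-1)^{n+k}\dim\gr^W_kV_{n,\mu}\;t^ke^\mu .
$$
Additivity and (\ref{conj}) give, for all $\nu\in\Omega(\cO)$,
\begin{equation}\label{key}
P(\cO,\cK\otimes\cL_{-\nu})
=\sum_\mu P(\cO,\cL_{\nu-\mu})\,[\cl(\cK)]_\mu
=[E_\cO\,\cl(\cK)]_\nu .
\end{equation}

Let $2a_1,\ldots,2a_{\rk G}$ be the degrees of the generators of
$H^*(BG)$. For $\lambda\in\Omega(\cO)$, let $h_\lambda(q)$ be the
Poincar\'e series of the $\lambda$-isotypic component of $H^*(BH^0)$
under $H/H^0$. We have $h_\lambda=h_{-\lambda}$ by complex conjugation.
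Put $d=\dim\cO$ and $E_\cO^\vee(t)=t^{2d}E_\cO(1/t)$. The following is
the equivariant form of an identity from \cite{DiLe} and \cite{BPe}.

\begin{lemma}\label{molien}
We have $[E^\vee_\cO]_\lambda=h_\lambda(q)\prod_i(1-q^{a_i})$. In
particular, $E_\cO$ is a polynomial in $q$.
\end{lemma}

\begin{proof}
By Poincar\'e duality and (\ref{conj}), $[E_\cO^\vee]_\lambda$ is the
polynomial of \ref{weights}, formed with $H^*(\cO,\cL_\lambda)$ instead
of $H^*_c(\cO,\cL_\lambda)$. Let $U$ be an open subset of a $G$-module,
with complement of large codimension, which is a principal $G$-bundle
over a variety $U/G$. Then $U/H^0\to U/G$ is a fibration with fiber
$G/H^0$ over a simply connected base, and $H/H^0$ acts along the
fibers. The Leray spectral sequence is compatible with this action and
with weights. Hence, on each isotypic component, the polynomial of the
total space is the product of those of the base and of the fiber.

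The $n$-th cohomology of a smooth variety has weights $\ge n$. So, in
any given range of weights, we may replace $U/H^0$ and $U/G$ by $BH^0$
and $BG$. Their cohomology lies in even degrees and is pure, which
gives the formula.
\end{proof}

\subsection{}\label{contraction}

Fix a cone $\sigma$ of the fan of $X$, and put $L=L_J$ and
$Z=Z_\sigma$. We use the following facts from \cite{BJ2} \S3.2, in
particular Lemma 3.4 there, which rests on \cite{K2}. They hold for all
spherical varieties. The closed orbit of $Z$ is $A=Z\cap\cO_\sigma$. It
is a torus $L/L_x$ with character group $M\cap\sigma^\perp$. Moreover,
$Z=L\times^{L_x}\cS$, where the affine variety $\cS$ has a
$\bG_m$-action that commutes with $L_x$ and contracts $\cS$ to $x$.

Let $i:A\to Z$ be the inclusion and $\pi:Z\to A$ the projection. The
induced $\bG_m$-action on $Z$ commutes with $L$, so it preserves each
of the finitely many $L$-orbits. Hence the cohomology sheaves of an
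$L$-equivariant complex $\cK$ on $Z$ are locally constant along
$\bG_m$-orbits. The contraction lemma (\cite{Sp}, \cite{Br}) then says
that the natural morphisms
\begin{equation}\label{contr}
R\pi_*\cK\to i^*\cK,\qquad i^!\cK\to R\pi_!\cK
\end{equation}
are isomorphisms.

\begin{lemma}\label{where}
The $L$-orbit $\cO^J_\varphi$ is contained in $\cO_{\bar\varphi}$,
where $\bar\varphi$ is the largest face of $\varphi$ whose relative
interior meets $\cV$.
\end{lemma}

\begin{proof}
The $L$-module $\bC[Z]$ is multiplicity-free, and its highest weights
are the elements of $\sigma^\vee\cap M$. Let $\psi$ be a face of
$\sigma$ in the fan. The ideal of $Z\cap\overline{\cO_\psi}$ is the sum
of the simple submodules whose highest weight is not in $\psi^\perp$.
The ideal of the closure of $\cO^J_\varphi$ is described in the same
way by $\varphi^\perp$. So $\cO^J_\varphi\subseteq\overline{\cO_\psi}$
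if and only if $\psi\subseteq\varphi$. The smallest such orbit closure
corresponds to the largest such $\psi$.
\end{proof}

\section{Proof of the main theorem}

\subsection{}

Put $\cK=IC(X,\cL_\lambda)$ and $c_\sigma=\cl(\cK|_{\cO_\sigma})$. We
regard $c_\sigma$ as a polynomial in $t$ with coefficients in
$\bZ[\Lambda/M]$.

\begin{proposition}\label{rec}
For every $\sigma$, the coefficient of $t^ne^\mu$ in $c_\sigma$ is the
multiplicity of $\cL_\mu$ in $\cH^n(\cK)|_{\cO_\sigma}$. Moreover,
\begin{equation}\label{dual}
(q-1)^{r_\sigma}\,t^{2d_\sigma}c_\sigma(1/t)
=\sum_\varphi\pr_{\cO_\sigma}
\big(E_{\cO^J_\varphi}\,c_{\bar\varphi}\big),
\end{equation}
where the sum runs over all $L_J$-orbits in $Z_\sigma$.
\end{proposition}

\begin{proof}
We keep the notation of \ref{contraction}. Since
$X_0\cong R_u(P_J)\times Z$, the restriction $\cK_Z$ is the
intersection complex of $Z$ with coefficients in the restriction of
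$\cL_\lambda$. So it is pure of weight $0$. The functor $i^*$ does not
increase weights, and $R\pi_*$ does not decrease them. By
(\ref{contr}), $i^*\cK_Z$ is therefore pure of weight $0$. Its
cohomology sheaves are local systems on the smooth variety $A$, so the
$n$-th one is pure of weight $n$. This proves the first assertion. By
Lemma \ref{labels} (ii), we also have $\cl(i^*\cK_Z)=c_\sigma$.

The Verdier dual of $\cK_Z$ is its complex conjugate, shifted by
$2\dim Z$ and twisted by $\dim Z$. Also $\dim Z-\dim A=d_\sigma$. So a
summand $\cL_\mu$ of $\cH^n(i^*\cK_Z)$ gives a summand of
$\cH^{2d_\sigma-n}(i^!\cK_Z)$, of weight $2d_\sigma-n$. This summand is
the dual of the conjugate of $\cL_\mu$, which is $\cL_\mu$ again. Thus
$$
\cl(i^!\cK_Z)=t^{2d_\sigma}c_\sigma(1/t).
$$

Let $\nu\in\Omega(\cO_\sigma)$, and denote by $\cL_\nu$ also the
restricted local system on $A$. We compute
$P(Z,\cK_Z\otimes\pi^*\cL_{-\nu})$ in two ways. A nontrivial local
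system of rank one on a torus has no cohomology with compact supports,
so $E_A=(q-1)^{r_\sigma}$. The projection formula, (\ref{contr}) and
(\ref{key}) now give
$$
P(Z,\cK_Z\otimes\pi^*\cL_{-\nu})=P(A,i^!\cK_Z\otimes\cL_{-\nu})
=(q-1)^{r_\sigma}\,[t^{2d_\sigma}c_\sigma(1/t)]_\nu .
$$

On the other hand, we may sum over the $L$-orbits $Y=\cO^J_\varphi$. By
Lemma \ref{where}, $Y$ lies in $Z\cap\cO_{\bar\varphi}$. This variety
is quasi-affine, and its product with $R_u(P_J)$ is open in
$\cO_{\bar\varphi}$. Lemma \ref{labels} (ii) and (iii) show that
restriction from $\cO_{\bar\varphi}$ to $Y$ preserves labels, viewed in
$\Lambda/M$. Hence $\cl(\cK|_Y)=c_{\bar\varphi}$. By Lemma \ref{labels}
(i), the restriction of $\pi^*\cL_\nu$ to $Y$ has label $\nu$. So
(\ref{key}) gives
$$
P(Z,\cK_Z\otimes\pi^*\cL_{-\nu})
=\sum_\varphi[E_{\cO^J_\varphi}\,c_{\bar\varphi}]_\nu .
$$
Since $c_\sigma$ is supported on $\Omega(\cO_\sigma)$, this proves
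(\ref{dual}).
\end{proof}

\subsection{}

We now prove Theorem \ref{main}. Clearly $c_0=e^\lambda$. Let
$\sigma\ne0$. The term $\varphi=\sigma$ of (\ref{dual}) equals
$(q-1)^{r_\sigma}c_\sigma$, and so
$$
t^{2d_\sigma}c_\sigma(1/t)-c_\sigma(t)=(q-1)^{-r_\sigma}
\sum_{\varphi\ne\sigma}\pr_{\cO_\sigma}
\big(E_{\cO^J_\varphi}\,c_{\bar\varphi}\big).
$$
Only powers $t^n$ with $n<d_\sigma$ occur in $c_\sigma(t)$, by
\ref{weights} and Proposition \ref{rec}. Hence only powers with
$n>d_\sigma$ occur in $t^{2d_\sigma}c_\sigma(1/t)$. So $-c_\sigma$ is
the part of the right-hand side of degree $<d_\sigma$ in $t$.

By Lemma \ref{molien} and induction on $\dim\sigma$, the right-hand
side is a polynomial in $q$. Thus $c_\sigma$ is one too. By Proposition
\ref{rec}, the odd cohomology sheaves of $\cK$ vanish and
$c_\sigma=IP_\sigma$. This proves (\ref{A.1}).

Next, additivity and (\ref{key}) give, for any $X$,
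\begin{equation}\label{virt}
P(X,\cK)=\sum_\sigma[E_{\cO_\sigma}\,IP_\sigma]_0 .
\end{equation}
If $X$ is complete, then $IH^n(X,\cL_\lambda)$ is pure of weight $n$,
so the left-hand side is its Poincar\'e polynomial. The right-hand side
is a polynomial in $q$. This proves the vanishing in odd degrees and
(\ref{A.2}). \qed

\begin{remark}\label{equiv}
Let $X$ be arbitrary, and take $\lambda=0$. By \cite{BJ2} Theorem 3.2,
$IH^*_G(X)$ is filtered with one subquotient for each orbit $Gx$. This
subquotient is the space of $G_x/G_x^0$-invariants in
$H^*(BG_x^0)\otimes IH^*_x(X)$, shifted down by $2\dim Gx$. By Lemma
\ref{molien}, the Poincar\'e series of $IH^*_G(X)$ is therefore
obtained from (\ref{virt}) by replacing $q$ with $1/q$ and multiplying
by $q^{\dim X}\prod_i(1-q^{a_i})^{-1}$.
\end{remark}

\begin{remark}\label{closures}
The proof applies without change to
$IC(\overline{\cO_\psi},\cL_\mu)$, for any orbit $\cO_\psi$. The
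recursion starts with $IP_\psi=e^\mu$. One has $IP_\sigma=0$ unless
$\psi$ is a face of $\sigma$, and $d_\sigma$ is replaced by
$d_\sigma-d_\psi$ in (\ref{A.1}). So Theorem \ref{main} covers all
irreducible equivariant perverse sheaves on $X$.
\end{remark}

\subsection{}

Together with Theorem \ref{hom}, this has the following consequence.
For toric morphisms, see \cite{CMM}.

\begin{proposition}\label{dec}
Let $f:X'\to X$ be a proper surjective equivariant morphism of
spherical varieties. The multiplicity of each complex
$IC(\overline{\cO_\psi},\cL_\mu)[-n]$ in $Rf_*IC(X',\cL_{\lambda'})$
can be computed from the Luna data and the colored fans of $X$ and
$X'$.
\end{proposition}

\begin{proof}
Let $N_\sigma$ be the class $\cl$ of the restriction of
$Rf_*IC(X',\cL_{\lambda'})$ to $\cO_\sigma$. For
$\nu\in\Omega(\cO_\sigma)$, base change, the projection formula, Lemma
\ref{labels} (i) and (\ref{key}) give
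$$
[E_{\cO_\sigma}N_\sigma]_\nu
=\sum_{\sigma'}[E_{\cO_{\sigma'}}IP_{\sigma'}]_\nu .
$$
Here $\cO_{\sigma'}$ runs over the orbits of $X'$ that map onto
$\cO_\sigma$. This means that the relative interior of $\sigma'$ maps
into that of $\sigma$. On the right, $\nu$ is taken modulo the weight
lattice of $X'$.

The leading term of $E_{\cO_\sigma}$ is $q^{\dim\cO_\sigma}e^0$, so
these equations determine $N_\sigma$. By the decomposition theorem,
$N_\sigma$ is a linear combination of the stalk polynomials of Remark
\ref{closures}. The coefficient of the polynomial attached to
$(\psi,\mu)$ is the generating function in $t$ of the desired
multiplicities. This linear system is unitriangular for the inclusion
of cones, so it determines them.
\end{proof}

\section{Spherical homogeneous spaces}

Throughout this section, $\cO=G/H$ is spherical, of dimension $d$ and
rank $r$.

\subsection{}\label{parab}

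We first reduce to the affine case. Following Luna, call a subset
$\cF\subseteq\cD$ {\it parabolic} if $\rho(\cF)$ and $\cV$ generate
$\Hom(M,\bQ)$ as a convex cone. By \cite{K1} Theorem 4.4, such subsets
correspond bijectively to the parabolic subgroups $Q\supseteq H$. The
subset attached to $Q$ consists of the colors that map dominantly to
$G/Q$, so the bijection preserves inclusions. In particular, $\cD$ is
parabolic.

Choose a minimal parabolic subset $\cF$, and put $J=J(\cF)$. Let
$\varphi$ be the largest face of $\bQ_{\ge0}\rho(\cF)$ whose relative
interior meets $\cV_J$.

\begin{proposition}\label{red}
The datum {\rm (\ref{locdat})} and the face $\varphi$ define an affine
homogeneous $L_J$-space $Y=\cO^J_\varphi$. We have
$$
E_\cO=q^a\,P_{G/P_J}\,E_Y,\qquad a=d-\dim G/P_J-\dim Y .
$$
\end{proposition}

\begin{proof}
Let $Q$ correspond to $\cF$. The colors outside $\cF$ are the preimages
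of the colors of $G/Q$. Hence $Q$ is conjugate to $P_J^-$, and we may
assume that $Q=P_J^-$. The complement of these colors is the preimage
of the open cell of $G/Q$. It equals $R_u(P_J)\times Z$ with $Z=Q/H$,
so we are in the situation of \ref{local}.

Since $Q$ is minimal among the parabolic subgroups containing $H$, the
image of $H$ in $L_J$ lies in no proper parabolic subgroup. By the
Borel--Tits theorem this image is reductive, so that
$R_u(H)=H\cap R_u(Q)$. After conjugating by $R_u(Q)$, we may write
$H=H_L\ltimes R_u(H)$ with $H_L\subseteq L_J$ reductive. Then
$$
Z\cong L_J\times^{H_L}\big(R_u(Q)/R_u(H)\big).
$$
Thus $Z$ is affine, and it fibers over its closed orbit $Y=L_J/H_L$
with affine spaces as fibers. These have dimension $a$. The cone $C$ of
\ref{local} is $\bQ_{\ge0}\rho(\cF)$, so $Y=\cO^J_\varphi$.

The groups $H$ and $H_L$ have the same component group. So restriction
is a bijection from the equivariant local systems on $\cO$ to those on
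$Y$. It preserves labels, by Lemma \ref{labels} (ii) and (iii). Over
each Bruhat cell of $G/Q$, the action of a unipotent group trivializes
both the map $\cO\to G/Q$ and $\cL_\lambda$. Hence
$P(\cO,\cL_\lambda)=P_{G/P_J}\,P(Z,\cL_\lambda)$. Finally, the
restriction of $\cL_\lambda$ to $Z$ is pulled back from $Y$, so
$P(Z,\cL_\lambda)=q^aP(Y,\cL_\lambda)$.
\end{proof}

\subsection{}\label{torus}

Next we remove the central directions. Let $S$ be the identity
component of the group of equivariant automorphisms of $Y$. By
\cite{K1} Theorems 4.4 and 6.1, $S$ is a torus of dimension
$$
b=\rk Y-|\Sigma(Y)|,
$$
and the Luna datum of $\cO^\flat=Y/S$ is obtained from that of $Y$ by
replacing $M(Y)$ with $M(Y)\cap\bQ\Sigma(Y)$. In particular,
$\rk\cO^\flat=|\Sigma(\cO^\flat)|\le r$. The space $\cO^\flat$ is
affine, since $Y$ is.

The map $Y\to\cO^\flat$ is a principal $S$-bundle. If an equivariant
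local system of rank one on $Y$ is nontrivial on the fibers, then its
direct image with compact supports vanishes. Otherwise it comes from a
unique equivariant local system on $\cO^\flat$, which has the same
label by Lemma \ref{labels} (i). Thus $E_Y=(q-1)^bE_{\cO^\flat}$. With
Proposition \ref{red}, this proves Theorem \ref{hom} (i).

\subsection{}

Now assume that $r=|\Sigma|$. Then $\cV$ is a strictly convex
simplicial cone, and $(\cV,\emptyset)$ defines the simple complete
toroidal embedding $j:\cO\to X$. For $I\subseteq\Sigma$, the face
$\cV\cap I^\perp$ gives an orbit $\cO_I$, with weight lattice
$M\cap\bQ I$ and with $\Sigma(\cO_I)=I$. We have $\cO_\Sigma=\cO$.

We shall compute $E^\vee_\cO=q^dE_\cO(1/q)$ in two ways. The first uses
the boundary of $X$.

\begin{proposition}\label{boundary}
With $F$ as in Theorem \ref{hom} {\rm (ii)}, we have
$E_\cO^\vee-E_\cO=F$.
\end{proposition}

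\begin{proof}
Let $\lambda\in\Omega(\cO)$. Since $X$ is complete, we have
$H^*(\cO,\cL_\lambda)=H^*_c(X,Rj_*\cL_\lambda)$. Poincar\'e duality and
(\ref{conj}) give
$$
[E^\vee_\cO]_\lambda=\sum_{I\subseteq\Sigma}P(\cO_I,Rj_*\cL_\lambda).
$$
Apply \ref{contraction} to the orbit $\cO_I$. Here $J=\Pi^p$, the
variety $Z$ is toric, and $Z\cap\cO$ is a torus with character group
$M$. The restriction $p$ of $\pi$ to this torus is the homomorphism
onto $A$ dual to the inclusion $M\cap\bQ I\subseteq M$. Its kernel is a
torus of dimension $r-|I|$. By (\ref{contr}), the restriction of
$Rj_*\cL_\lambda$ to $A$ is $Rp_*\cL_\lambda$.

If $\lambda\notin M+\bQ I$, then $\cL_\lambda$ is nontrivial on
$\ker p$, so $Rp_*\cL_\lambda=0$. In this case we also have
$[E_{\cO_I}]_\lambda=0$. If $\lambda\in M+\bQ I$, then $\cL_\lambda$ is
the inverse image of the local system on $A$ with label $\lambda$. Then
$Rp_*\cL_\lambda$ is the tensor product of that local system with
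$H^*(\ker p)$. By Lemma \ref{systems}, it follows that
$$
\cl\big((Rj_*\cL_\lambda)|_{\cO_I}\big)=(1-q)^{r-|I|}e^\lambda .
$$
In both cases, (\ref{key}) and (\ref{conj}) give
$P(\cO_I,Rj_*\cL_\lambda)=(1-q)^{r-|I|}[E_{\cO_I}]_\lambda$. The term
$I=\Sigma$ is $[E_\cO]_\lambda$, and the others add up to
$[F]_\lambda$.
\end{proof}

The second computation uses the isotropy group, but only one integer
attached to it appears in the answer.

\begin{proposition}\label{sym}
Assume that $H$ is reductive. Put $c=\rk G-\rk H$ and $u=(d-c)/2$. Then
$\kappa\in\Omega(\cO)$, $2\kappa\in M$, and
$$
E_\cO=(-1)^d\,q^u\,e^\kappa\,E^\vee_\cO .
$$
\end{proposition}

\begin{proof}
Put $\Gamma=H/H^0$ and $s=\rk H$. We write the characters of $\Gamma$
multiplicatively in this proof. Since $\Gamma$ is abelian, the
polynomial algebra $H^*(BH^0)$ has $s$ homogeneous generators that are
eigenvectors of $\Gamma$. Let $2b_k$ be their degrees and
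$\varepsilon_k$ their characters, and put
$\delta=\prod_k\varepsilon_k$. Then
$$
h_\chi(q)=\frac1{|\Gamma|}\sum_{g\in\Gamma}
\frac{\chi(g)^{-1}}{\prod_k(1-\varepsilon_k(g)q^{b_k})}.
$$
Replace $q$ with $1/q$ and $g$ with $g^{-1}$, and use
$h_\chi=h_{\chi^{-1}}$. This gives
$$
h_\chi(1/q)=(-1)^s\,q^{\sum_kb_k}\,h_{\chi\delta}(q).
$$
We have $\sum_i(2a_i-1)=\dim G$ and $\sum_k(2b_k-1)=\dim H$. So
$\sum_ia_i-\sum_kb_k=(d+c)/2$, and $c\equiv d\pmod 2$. Lemma
\ref{molien} now yields
$$
[E_\cO]_\chi=q^d\,h_\chi(1/q)\prod_i(1-q^{-a_i})
=(-1)^d\,q^u\,[E^\vee_\cO]_{\chi\delta}.
$$

It remains to identify $\delta$. By transgression, the generators of
$H^*(BH^0)$ correspond to the primitive generators of $H^*(H^0)$, whose
product spans the top cohomology of $H^0$. So $\delta$ is the
orientation character of the conjugation action on a maximal compact
subgroup of $H^0$. In other words, $\delta^2=1$ and $\delta$ is the
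determinant of $H$ acting on its Lie algebra. The adjoint
representation of $G$ has determinant $1$. Hence the linearized line
bundle associated with $\delta$ is the canonical bundle of $\cO$.

The open $B$-orbit is the product of $R_u(P_{\Pi^p})$ and a torus. The
product of invariant volume forms on these two groups is a
$B$-eigenvector of weight $\pm\kappa$. So $\delta$ has label
$\pm\kappa$, and $2\kappa\in M$ because $\delta^2=1$.
\end{proof}

\subsection{}

We can now prove Theorem \ref{hom} (ii). Since $\cO$ is affine, $H$ is
reductive by Matsushima's theorem. If $r=0$, then $\cO$ is also a flag
variety, hence a point. So let $r>0$, and define $c$ and $u$ as in
Proposition \ref{sym}.

The integer $u$ is the difference of the dimensions of maximal
unipotent subgroups of $G$ and $H$. If $u=0$, the reductive group $H$
would contain $[G,G]$, and $\Sigma$ would be empty. So $u>0$.
Propositions \ref{boundary} and \ref{sym} give
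$$
F=\big((-1)^dq^{-u}e^\kappa-1\big)E_\cO .
$$
Multiplying by $q^u(q^u+(-1)^de^\kappa)$ and using $e^{2\kappa}=1$, we
obtain (\ref{B.2}).

It remains to recover $u$ from $[F]_0$. By Brion and Peyre (\cite{BPe}
Theorem 1), we have $P_\cO=q^u(q-1)^cR(q)$, where $R$ is a polynomial
with non-negative integer coefficients. Its degree is $d-u-c=u>0$, so
$R(1)>0$ and $R'(1)>0$. By Proposition \ref{boundary},
$$
[F]_0=q^dP_\cO(1/q)-P_\cO(q)
=q^u(q-1)^c\big((-1)^cR(1/q)-R(q)\big).
$$
If $c$ is odd, the last factor has the value $-2R(1)\ne0$ at $q=1$, so
$m=c$. If $c$ is even, this factor vanishes at $q=1$ and has derivative
$-2R'(1)\ne0$ there, so $m=c+1$. As $d-c=2u$, we get
$u=\lceil(d-m)/2\rceil$ in both cases. \qed

\subsection{}

Finally we prove Corollary \ref{mono}. The group $\Theta=\Theta(\cO)$
is defined for every spherical homogeneous space. Each space $\cO'$
that occurs in Theorems \ref{main} and \ref{hom} satisfies
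$M(\cO')\subseteq M$ and $\Sigma(\cO')\subset\bQ\Sigma$. It is
homogeneous under a standard Levi subgroup, whose roots lie in $\Phi$.
So $\Theta(\cO')$ maps into $\Theta(\cO)$.

In (\ref{B.2}), $\kappa$ lies in the root lattice and
$2\kappa\in M\subset\bQ\Sigma$, so $\kappa\in\Theta$. By induction on
the rank, (\ref{B.1}) and (\ref{B.2}) show that $E_\cO$ is always
supported on $\Theta(\cO)$. By (\ref{A.1}) with $\lambda=0$, all the
$IP_\sigma$ are then supported on $\Theta$. If $\Theta=0$, then
(\ref{A.2}) is the asserted formula. \qed

\section{Examples}

\subsection{}

Consider first a {\it horospherical} variety, that is, the case
$\Sigma=\emptyset$. Here $\Theta=0$ and $E_\cO=(q-1)^rP_{G/P_{\Pi^p}}$.
All faces of $\sigma$ belong to the fan. Writing
$W_\sigma=W_{J(\cF_\sigma)}(q)$, we get for constant coefficients
$$
IP_\sigma=-\tau_{<d_\sigma/2}\sum_{\varphi\subsetneq\sigma}
(q-1)^{\dim\sigma-\dim\varphi}\,\frac{W_\sigma}{W_\varphi}\,IP_\varphi .
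$$
For $G=T$, this is Stanley's recursion for the $g$-polynomial of a
cone.

\subsection{}\label{split}

Next let $G$ be adjoint, and let $H$ be the fixed subgroup of a
{\it split involution}. Then $\cO$ is affine, $M=2\Lambda$,
$\Sigma=2\Pi$ and $\Pi^p=\emptyset$. The color moved by $\alpha$ has
$\rho=\frac12\alpha^\vee$.

For $G=\PGL_2$ we have $\Omega(\cO)=\{0,\alpha\}$, $\kappa=\alpha$ and
$F=1-q^2$. So $u=1$, and
\begin{equation}\label{rankone}
E_{\PGL_2/N(T)}=q^2+q\,e^\alpha .
\end{equation}

Now let $G$ have type $A_2$, $B_2$ or $G_2$, with Coxeter number
$n=3,4,6$, and put $[n]=(q^n-1)/(q-1)$. Then $d=n+2$. The group
$\Omega(\cO)$ is trivial, except in type $B_2$, where it is generated
by the long simple root $\alpha$, and $\kappa\equiv\alpha$ modulo $M$.
From (\ref{B.1}) and (\ref{rankone}) we get
$$
E_{\cO_\emptyset}=(1+q)[n],\qquad
E_{\cO_{\{2\beta\}}}=[n]\,(q^2+q\,e^\beta)\quad(\beta\in\Pi).
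$$
Hence $F=(1-q^n)(1+q^2)$ in types $A_2$ and $G_2$, while
$F=(1-q^4)(1+q^2+qe^\alpha)$ in type $B_2$. In all cases $m=1$, so
$u=2,3,4$ respectively. Formula (\ref{B.2}) gives, in the same order,
$$
E_\cO=q^2(q^3-1),\qquad q^3(1+q^2)(q+e^\alpha),\qquad
q^4(1+q^2+q^4).
$$
In type $A_2$, summing over the four orbits recovers the Poincar\'e
polynomial $1+2q+3q^2+3q^3+2q^4+q^5$ of the variety of complete conics.

\subsection{}\label{cubic}

Our last example shows that {\it monodromy cannot be ignored}. Let $Q$
be a nondegenerate quadratic form in three variables $v$, and let
$X\subset\bP^5$ be the cubic fourfold
$$
x_0\,Q(v)=x_1\,w^2 .
$$
The group $G=\SO_3\times\bG_m^2$ acts on $X$. Here $\SO_3$ acts on $v$,
and the coordinates $w,x_0,x_1$ have weights $\xi,\eta,\eta-2\xi$,
where $\xi,\eta$ are the basic characters of $\bG_m^2$. The singular
locus is the union of the line $v=w=0$ and the quadric cone
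$x_0=w=Q(v)=0$. So $X$ is normal. It is spherical, with
$\Sigma=\{2\alpha\}$ and with $M$ spanned by $\alpha-\eta$, $\xi-\eta$
and $2\xi$.

Let $\cO_\sigma\cong\bG_m$ be the open orbit in the singular line. Then
$r_\sigma=1$ and $d_\sigma=3$. The group $\Omega(\cO_\sigma)$ is
generated by $\xi$, which is congruent to $\alpha$ modulo $M$. The
variety $Z_\sigma$ is the open set $x_0x_1\ne0$. Its two other orbits
lie in the smooth locus, and are $\bG_m^2$-bundles over $\PGL_2/N(T)$
and over $\bP^1$. Thus (\ref{A.1}) and (\ref{rankone}) give
$$
IP_\sigma=-\tau_{<3/2}\big((q-1)(q^2+qe^\alpha+q+1)\big)=1+q\,e^\alpha .
$$
So $\cH^2(IC(X))$ has monodromy $-1$ along $\cO_\sigma$.

Along the conic $x_0=x_1=w=Q(v)=0$, the transversal singularity is the
toric threefold $x_0y=x_1w^2$, with stalk polynomial $1+q$. Away from
this conic and from its vertex, the quadric cone is a locus of
$A_1$-singularities, where the stalk polynomial is $1$. The charts
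$x_0\ne0$ and $x_1\ne0$ both have virtual Poincar\'e polynomial $q^4$,
so (\ref{A.1}) gives $IP=1$ at the two fixed points. Since
$P_X=1+q+q^2+2q^3+q^4$, formula (\ref{A.2}) yields
$$
IP_X=P_X+q(1+q)=1+2q+2q^2+2q^3+q^4 .
$$
The sum $\sum_xP_{Gx}\,IP_{X,x}$ exceeds this by $q(q-1)$. Hence the
global relation of \cite{BJ2} does not extend to all projective
spherical varieties without the correction made in (\ref{A.2}).

\begin{thebibliography}{CMM}

\bibitem[BM]{BM} V.~Batyrev and A.~Moreau,
{\it Satellites of spherical subgroups}, arXiv:1610.07377.

\bibitem[Br]{Br} T.~Braden, {\it Hyperbolic localization of
intersection cohomology}, Transform. Groups {\bf 8} (2003), 209--216.

\bibitem[BrP]{BrP} P.~Bravi and G.~Pezzini, {\it Primitive wonderful
varieties}, Math. Z. {\bf 282} (2016), 1067--1096.

\bibitem[BJ1]{BJ1} M.~Brion and R.~Joshua, {\it Vanishing of odd
dimensional intersection cohomology II}, Math. Ann. {\bf 321} (2001),
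399--437.

\bibitem[BJ2]{BJ2} M.~Brion and R.~Joshua, {\it Intersection cohomology
of reductive varieties}, J. Eur. Math. Soc. {\bf 6} (2004), 465--481;
numbering as in arXiv:math/0310107.

\bibitem[BPe]{BPe} M.~Brion and E.~Peyre, {\it The virtual Poincar\'e
polynomials of homogeneous spaces}, Compositio Math. {\bf 134} (2002),
319--335.

\bibitem[CMM]{CMM} M.~A.~de Cataldo, L.~Migliorini and
M.~Musta\c{t}\u{a}, {\it The combinatorics and topology of proper toric
maps}, arXiv:1407.3497.

\bibitem[DS]{DS} C.~De Concini and T.~A.~Springer, {\it Betti numbers
of complete symmetric varieties}, in: Geometry today (Rome, 1984),
Progr. Math. {\bf 60}, Birkh\"auser, 1985, 87--107.

\bibitem[DeLo]{DeLo} J.~Denef and F.~Loeser, {\it Weights of
exponential sums, intersection cohomology, and Newton polyhedra},
Invent. Math. {\bf 106} (1991), 275--294.

\bibitem[DiLe]{DiLe} A.~Dimca and G.~I.~Lehrer, {\it Purity and
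equivariant weight polynomials}, in: Algebraic groups and Lie groups,
Cambridge Univ. Press, 1997, 161--181.

\bibitem[Fi]{Fi} K.-H.~Fieseler, {\it Rational intersection cohomology
of projective toric varieties}, J. Reine Angew. Math. {\bf 413} (1991),
88--98.

\bibitem[GH]{GH} G.~Gagliardi and J.~Hofscheier, {\it Homogeneous
spherical data of orbits in spherical embeddings}, Transform. Groups
{\bf 20} (2015), 83--98; arXiv:1312.2940.

\bibitem[Ho]{Ho} J.~Hofscheier, {\it Containment relations among
spherical subgroups}, arXiv:1804.00378.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, {\it Schubert varieties and
Poincar\'e duality}, Proc. Sympos. Pure Math. {\bf 36}, Amer. Math.
Soc., 1980, 185--203.

\bibitem[K1]{K1} F.~Knop, {\it The Luna--Vust theory of spherical
embeddings}, in: Proceedings of the Hyderabad Conference on Algebraic
Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[K2]{K2} F.~Knop, {\it The asymptotic behavior of invariant
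collective motion}, Invent. Math. {\bf 116} (1994), 309--328.

\bibitem[K3]{K3} F.~Knop, {\it On the fundamental group of a spherical
variety}, arXiv:2404.01180.

\bibitem[Lo]{Lo} I.~V.~Losev, {\it Uniqueness property for spherical
homogeneous spaces}, Duke Math. J. {\bf 147} (2009), 315--343.

\bibitem[Lu]{Lu} D.~Luna, {\it Vari\'et\'es sph\'eriques de type $A$},
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 94} (2001), 161--226.

\bibitem[LV]{LV} G.~Lusztig and D.~A.~Vogan, {\it Singularities of
closures of $K$-orbits on flag manifolds}, Invent. Math. {\bf 71}
(1983), 365--379.

\bibitem[Sai]{Sai} M.~Saito, {\it Mixed Hodge modules}, Publ. Res.
Inst. Math. Sci. {\bf 26} (1990), 221--333.

\bibitem[Sak]{Sak} Y.~Sakellaridis, {\it Spherical functions on
spherical varieties}, Amer. J. Math. {\bf 135} (2013), 1291--1381.

\bibitem[Sp]{Sp} T.~A.~Springer, {\it A purity result for fixed point
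varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
{\bf 31} (1984), 271--282.

\bibitem[St]{St} R.~P.~Stanley, {\it Generalized $h$-vectors,
intersection cohomology of toric varieties, and related results}, Adv.
Stud. Pure Math. {\bf 11}, North-Holland, 1987, 187--213.

\end{thebibliography}

\end{document}
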